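\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Edge-Disjoint Spanning Trees and Eigenvalues:\\ A Proof with One Test Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a} and Wong proved for $k\in\{2,3\}$, and Liu, Hong, Gu and Lai for all $k$, that a $d$-regular graph with $d\geq 2k$ and second largest eigenvalue below $d-\frac{2k-1}{d+1}$ has $k$ edge-disjoint spanning trees. We deduce this for all $k$ from the Nash-Williams/Tutte Theorem in a few lines, using the pigeonhole principle and one vector with entries $1,0,-1$. The proof needs no interlacing, no quotient matrices and no case analysis. We also give a short verification that the known extremal examples nearly attain the bound.
\end{abstract}

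\section{Introduction}

All graphs in this paper are finite and simple, with at least two vertices. Let $G=(V,E)$ have adjacency matrix $A$ and diagonal degree matrix $D$. We write $\lambda_1\geq\dots\geq\lambda_n$ for the eigenvalues of $A$, and $0=\mu_1\leq\dots\leq\mu_n$ for those of the Laplacian $L=D-A$. Thus $\mu_2=d-\lambda_2$ when $G$ is $d$-regular. The number of edges joining two disjoint sets $X,Y\subseteq V$ is $e(X,Y)$, and $r(X)=e(X,V\setminus X)$. The largest size of a family of edge-disjoint spanning trees of $G$ is $\sigma(G)$.

The Laplacian spectrum determines how many spanning trees a graph has, and Seymour asked what eigenvalues say about $\sigma(G)$ (see \cite{CW}). Cioab\u{a} and Wong \cite[Theorems 1.1 and 1.2]{CW} showed for $k=2$ and $k=3$ that a $d$-regular graph with $d\geq 2k$ and $\lambda_2<d-\frac{2k-1}{d+1}$ satisfies $\sigma(G)\geq k$. Their proofs enumerate the possible patterns of edges between the parts of a partition, and they conjectured the statement for larger $k$. After partial results \cite{GLLY,LS,LHL}, Liu, Hong, Gu and Lai \cite{LHGL} proved the conjecture and removed the assumption of regularity.

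The proof in \cite{LHGL} is the simplest earlier one that we know; for later accounts of the method, see \cite[Section 4]{LLT} and \cite[Section 4]{CZ}. Its key lemma says, for a graph of minimum degree $\delta$, that
\begin{equation}\label{old}
e(X,Y)^2\geq\left(\delta-\frac{r(X)}{|X|}-\lambda_2\right)\left(\delta-\frac{r(Y)}{|Y|}-\lambda_2\right)|X||Y|
\end{equation}
whenever both factors in parentheses are non-negative. One obtains \eqref{old} by interlacing twice, first for a principal submatrix and then for its quotient matrix, and computing the second eigenvalue of the latter. To apply it, one separates the parts of a partition into those with small and those with large boundary.

In this paper, we give a proof that needs none of these steps.

\begin{theorem}[\cite{CW,LHGL}]\label{main}
Let $k\geq 1$ and $d\geq 2k$ be integers, and let $G$ be a graph of minimum degree at least $d$. If $\mu_2(G)>\frac{2k-1}{d+1}$, then $\sigma(G)\geq k$. In particular, every $d$-regular graph with $\lambda_2<d-\frac{2k-1}{d+1}$ has $k$ edge-disjoint spanning trees.
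\end{theorem}

The two main theorems of \cite{CW} are the cases $k=2$ and $k=3$ of the last sentence. The proof opens Section \ref{ktree:sec}. From \cite{LHGL} we keep the idea of comparing a part $X$ of smallest boundary with the other parts $Y$ through the quantity $r(Y)+e(X,Y)$. We also use, and reprove, the standard fact that a non-empty set with small boundary is large. The simplification is that pigeonholing first leaves a single pair $X,Y$, for which the unweighted vector $\mathbf{1}_X-\mathbf{1}_Y$ already gives the full bound, however unequal $|X|$ and $|Y|$ may be. Test vectors built from two sets are a classical device; see Alon and Milman \cite{AM}.

The rest of Section \ref{ktree:sec} is not needed for Theorem \ref{main}. It gives a short proof that the denominator $d+1$ cannot be replaced by $d+3$ for any $d\geq 2k\geq 4$. This was shown in \cite{CW} for $k\in\{2,3\}$, with computer algebra when $k=3$. Cioab\u{a}, Ostuni, Park, Potluri, Wakhare and Wong \cite{COPPWW} showed it for all $k$, using Chebyshev polynomials and Graeffe's method. Section \ref{final:sec} records some variants of Theorem \ref{main}.

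Our proof of Theorem \ref{main} has two tools. The first is the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, from which the proofs in \cite{CW} and \cite{LHGL} also start.

\begin{theorem}[Nash-Williams/Tutte]\label{NWT}
A graph $G$ satisfies $\sigma(G)\geq k$ if and only if $\sum_{i=1}^t r(X_i)\geq 2k(t-1)$ for every partition of $V$ into non-empty sets $X_1,\dots,X_t$.
\end{theorem}

The second is Rayleigh's principle (see \cite{BH}). If $f:V\to\mathbb{R}$ has mean $c$, then $f-c\mathbf{1}$ is orthogonal to the eigenvector $\mathbf{1}$ of $\mu_1$, and so
\begin{equation}\label{rayleigh}
\mu_2\sum_{v\in V}(f(v)-c)^2\leq (f-c\mathbf{1})^TL(f-c\mathbf{1})=\sum_{uv\in E}(f(u)-f(v))^2.
\end{equation}

\section{Eigenvalue condition for $k$ edge-disjoint spanning trees}\label{ktree:sec}

We first prove Theorem \ref{main} and then turn to the examples.

\begin{proof}[Proof of Theorem \ref{main}]
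Suppose that $\sigma(G)<k$. Take a partition into $t\geq 2$ parts that violates the condition of Theorem \ref{NWT}, and let $X$ be a part with $r(X)$ smallest. Summing over the other $t-1$ parts $Y$, we have
$$
\sum_{Y}\bigl(r(Y)+e(X,Y)\bigr)=\sum_{Y}r(Y)+r(X)<2k(t-1).
$$
Hence one of these parts $Y$ satisfies
\begin{equation}\label{pair}
r(X)+e(X,Y)\leq r(Y)+e(X,Y)\leq 2k-1<d.
\end{equation}
Both $X$ and $Y$ have at least $d+1$ vertices, because a set $S$ with $1\leq|S|\leq d$ has $r(S)\geq|S|(d+1-|S|)\geq d$.

Let $f$ equal $1$ on $X$, $-1$ on $Y$ and $0$ elsewhere, and let $c$ be its mean. Then
\begin{align*}
\sum_{uv\in E}(f(u)-f(v))^2&=r(X)+r(Y)+2e(X,Y)\leq 2(2k-1),\\
\sum_{v\in V}(f(v)-c)^2&\geq(d+1)\bigl((1-c)^2+(1+c)^2\bigr)\geq 2(d+1).
\end{align*}
By \eqref{rayleigh}, $\mu_2\leq\frac{2k-1}{d+1}$, contrary to the hypothesis.
\end{proof}

To see how little the bound can be improved, we use the graphs of \cite{COPPWW}. Let $d\geq 2k\geq 4$, put $q=2k-1$, and fix a set $P$ of size $d+1$ containing $\pm1,\dots,\pm(k-1)$. Start with the $q$ disjoint cliques $\{i\}\times P$, $i\in\mathbb{Z}_q$. For every $i$ and every $1\leq a\leq k-1$, delete the edge joining $(i,a)$ to $(i,-a)$, and join $(i,a)$ to $(i+a,-a)$ instead. Call the resulting graph $\mathcal{G}$.

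This graph is $d$-regular and has exactly one edge between any two of the sets $\{i\}\times P$, so it is connected. The boundaries of these sets have total size $q(q-1)<2k(q-1)$, so $\sigma(\mathcal{G})<k$ by Theorem \ref{NWT}.

As in \cite{COPPWW}, we study the eigenvalues of $\mathcal{G}$ by means of roots of unity. A sum equivalent to the one in \eqref{secular} below is evaluated there exactly. We only need to estimate it by the Cauchy--Schwarz inequality.

\begin{lemma}\label{gap}
If $\lambda$ is an eigenvalue of $\mathcal{G}$ with $1<\lambda<d$, and $s=\lambda+1$, then
$$
d-\lambda\geq\frac{q(s-2)}{s^2-3}.
$$
\end{lemma}
\begin{proof}
The shift $(i,p)\mapsto(i+1,p)$ is an automorphism of $\mathcal{G}$, so $\lambda$ has a complex eigenvector of the form $(i,p)\mapsto\omega^iy_p$ with $\omega^q=1$. With $T=\sum_{p\in P}y_p$, the eigenvalue equations read
$$
sy_a=T-(1-\omega^a)y_{-a}\quad\text{for }a=\pm1,\dots,\pm(k-1),
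$$
and $sy_p=T$ for all other $p$. Let $\rho_a=|1-\omega^a|^2$, so that $0\leq\rho_a\leq 4<s^2$. Solving the equations for $a$ and $-a$ gives $y_a=(s-1+\omega^a)T/(s^2-\rho_a)$. As $y\neq 0$, we have $T\neq 0$, and we may take $T=1$. Then
$$
s(y_a+y_{-a})=\frac{s(2s-\rho_a)}{s^2-\rho_a}=2-\frac{(s-2)\rho_a}{s^2-\rho_a},
$$
and the identity $s=\sum_p sy_p$ becomes
\begin{equation}\label{secular}
d-\lambda=(s-2)\sum_{a=1}^{k-1}\frac{\rho_a}{s^2-\rho_a}.
\end{equation}

Since $\lambda\neq d$, we have $\omega\neq 1$, and also $\omega^2\neq 1$ because $q$ is odd. Therefore the sums of
$$
\rho_a=2-(\omega^a+\omega^{-a})\quad\text{and}\quad\rho_a^2=6-4(\omega^a+\omega^{-a})+(\omega^{2a}+\omega^{-2a})
$$
over $a\in\mathbb{Z}_q$ are $2q$ and $6q$. As $\rho_0=0$ and $\rho_{-a}=\rho_a$, their sums over $1\leq a\leq k-1$ are $q$ and $3q$. By the Cauchy--Schwarz inequality,
$$
\sum_{a=1}^{k-1}\frac{\rho_a}{s^2-\rho_a}\geq\frac{\bigl(\sum_{a=1}^{k-1}\rho_a\bigr)^2}{\sum_{a=1}^{k-1}\rho_a(s^2-\rho_a)}=\frac{q}{s^2-3}.
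$$
Substituting this in \eqref{secular} proves the lemma.
\end{proof}

\begin{lemma}[\cite{COPPWW}]
For all integers $d\geq 2k\geq 4$,
$$
d-\frac{2k-1}{d+1}\leq\lambda_2(\mathcal{G})<d-\frac{2k-1}{d+3}.
$$
\end{lemma}
\begin{proof}
Theorem \ref{main} gives the first inequality. Suppose that the second fails. As $\mathcal{G}$ is connected, $\mu=d-\lambda_2(\mathcal{G})$ then satisfies $0<\mu\leq\frac{q}{d+3}$. Put $s=d+1-\mu$. From $q\leq d-1$ and $d\geq 4$ we get $s\geq d+\frac{4}{d+3}>\frac92$, and hence
$$
3(s-2)^2-(s^2-3)=2(s-3)^2-3>0.
$$
Since $q\geq 3$, Lemma \ref{gap} gives $\mu(s-2)\geq 3(s-2)^2/(s^2-3)>1$. Using Lemma \ref{gap} again,
$$
\frac{q}{\mu}\leq\frac{s^2-3}{s-2}=s+2+\frac{1}{s-2}<s+2+\mu=d+3,
$$
which contradicts $\mu\leq\frac{q}{d+3}$.
\end{proof}

\section{Final Remarks}\label{final:sec}

For a graph of minimum degree $\delta\geq 2k$, Liu, Hong, Gu and Lai \cite{LHGL} also obtain $\sigma(G)\geq k$ from either of the conditions
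$$
\lambda_2<\delta-\frac{2k-1}{\delta+1}\qquad\text{and}\qquad\lambda_2(D+A)<2\delta-\frac{2k-1}{\delta+1},
$$
where $\lambda_2(D+A)$ is the second largest eigenvalue of the signless Laplacian. Both versions follow from Theorem \ref{main}. Indeed, $L$ exceeds $\delta I-A$ by the positive semidefinite matrix $D-\delta I$, and it exceeds $2\delta I-(D+A)$ by twice that matrix. Hence $\mu_2\geq\delta-\lambda_2$ and $\mu_2\geq 2\delta-\lambda_2(D+A)$.

The same proof bounds the edge-toughness $\tau_1(G)$ discussed at the end of \cite{CW}; see \cite{CZ,HGLL} for earlier bounds of this kind. Here $2\tau_1(G)$ is the minimum of $\frac{1}{t-1}\sum_i r(X_i)$ over all partitions into $t\geq 2$ parts. For a minimizing partition, the pigeonhole step gives parts $X,Y$ with $r(X)\leq r(Y)$ for which the integer $m=r(Y)+e(X,Y)$ is at most $2\tau_1(G)$. If $m<\delta$, the rest of the proof, with $m$ in place of $2k-1$ in \eqref{pair}, gives $(\delta+1)\mu_2\leq m$. Thus every graph satisfies
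$$
2\tau_1(G)\geq\min\bigl\{\delta,\lceil(\delta+1)\mu_2\rceil\bigr\}.
$$

The exact threshold for $\lambda_2$ lies between $d-\frac{2k-1}{d+1}$ and $d-\frac{2k-1}{d+3}$. Determining it is a problem posed in \cite{COPPWW}, which we do not settle here.

\end{document}
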